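# Canonical solution to all orders of classical magnetic models with long-range couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider $N$ classical $n$-vector spins on a $d$-dimensional lattice, with rescaled couplings decaying as $r^{-\alpha}$, $\alpha<d$. Campa, Giansanti and Moroni showed that the free energy per spin converges to that of the $\alpha=0$ model. We determine the partition function itself, with a relative error smaller than any prescribed power of $1/N$. It is given by an $n$-dimensional integral whose exponent is the mean field one plus finitely many explicit graphs. The error bound is uniform in temperature and field, so it covers the critical point and the ordered phase. It is also sharp: generically, $\ell\ge1$ loops give a vanishing relative error exactly when $\alpha<d(\ell+1)/(\ell+2)$. The Gibbs measure is contiguous to the mean field one exactly when $\alpha<d/2$. For bounded inverse temperature the solution extends to free boundaries and to irregular sets of sites.

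## 1. Introduction

When a pair interaction decays more slowly than $r^{-d}$, the energy of $N$ particles grows faster than $N$. A rescaling of the interaction restores extensivity, though not additivity, and lattice magnets are the simplest systems in which the consequences can be worked out.$^{(1)}$ Campa, Giansanti and Moroni$^{(2)}$ treated $n$-vector spins on a periodic lattice with couplings $r^{-\alpha}$. By a saddle point argument they found that, for every $\alpha<d$, the free energy per spin tends to its value at $\alpha=0$. This fixes the logarithm of the partition function $Z$ up to $o(N)$.

The result was later extended to other spin models by large deviation methods.$^{(3)}$ Basak and Mukherjee$^{(4)}$ proved the mean field formula for Ising and Potts models whose coupling matrix $A$ has $\mathrm{tr}A^2=o(N)$, and quantitative versions followed.$^{(5)}$ The sharpest earlier bound we know that applies to the power law is that of Deb and Mukherjee.$^{(6)}$ For Ising spins at fixed temperature and field, they bound the error in $\ln Z$ by $O(\mathrm{tr}A^2)$, plus $O(\ln N)$ at the critical point. For $\alpha>d/2$ this is of order $N^{2\alpha/d-1}$.

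Asymptotic formulas for $Z$ itself are known for less singular interactions. These include Laplace approximations for regular mean field kernels,$^{(7)}$ Ising models with couplings $O(1/N)$,$^{(8)}$ Riesz gases with square integrable kernel,$^{(9)}$ and, to all orders, one-dimensional logarithmic gases.$^{(10)}$ The kernel $r^{-\alpha}$ is not square integrable for $\alpha\ge d/2$.

In this paper we compute $\ln Z$ up to an arbitrary negative power of $N$, for all $n$, $d$ and $\alpha<d$. The graphs that appear are those of the classical expansion about mean field theory,$^{(11)}$ which has been studied rigorously for Kac potentials.$^{(12)}$ Our contribution is a sharp bound on the remainder of the total free energy, valid in the whole phase diagram. Three of our tools are borrowed: the comparison with independent spins,$^{(6)}$ the use of integration by parts to show that a perturbation series is asymptotic,$^{(10,13)}$ and the cumulant form of integration by parts.$^{(14)}$

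Section 2 defines the model and Section 3 collects what we need about $\alpha=0$. Section 4 contains the solution, its justification, its consequences and the extension to other boundary conditions. Section 5 discusses its scope. Two technical steps are left to the Appendices.

## 2. The Model

The sites are the $N=L^d$ points of a Bravais lattice, made periodic with period $L$ along each primitive vector, and $r_{ij}$ is the nearest image distance. Each site carries a unit vector $S_i\in\mathbb R^n$, with $n\ge1$. The hamiltonian is

$$H=\frac12\sum_{i,j}A_{ij}(1-S_i\cdot S_j)-h\cdot\sum_iS_i,\qquad A_{ij}=\frac{r_{ij}^{-\alpha}}{\tilde N}\quad(i\ne j),\tag{1}$$

where $A_{ii}=0$ and $\tilde N=\sum_{j\ne i}r_{ij}^{-\alpha}$. We set $B=\beta h$ and $Z_A=\int d\Theta\,e^{-\beta H}$, with $d\Theta$ the uniform probability measure on configurations. Any other choice of $\tilde N$, such as that of ref. 2, amounts to rescaling $\beta$ and $h$.

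The mean field model has couplings $P_{ij}=1/N$. We write $A=P+Q$. The solution uses only two properties of the real symmetric matrix $Q$, with constants $K\ge1$, $1<q\le3/2$ and $0<\lambda<1$ independent of $N$:

**(a)** For every $i$, $\;|Q_{ii}|\le K/N$ and $\frac1N\sum_j|NQ_{ij}|^q\le K^q$.

**(b)** $Q$ annihilates the constant vector, and its eigenvalues are at most $\lambda$.

Errors will be measured by

$$\eta=\frac1N+\max_{i,j}|Q_{ij}|,\qquad T=1+\mathrm{tr}\,Q^2 .\tag{2}$$

We write $(u,v)=\sum_iu_i\cdot v_i$, and $N\times N$ matrices act on each spin component separately. Unless stated otherwise, positive constants $C,c$ depend only on $n,K,q,\lambda$ and the order of the expansion. Throughout, $N$ exceeds a threshold depending on the same quantities.

## 3. The mean field case $\alpha=0$

Let $G(x)$ be the average of $e^{xS^1}$ over the unit sphere, and put $g=G'/G$ and $\chi(x)=g(x)/x$. We use the following facts from Appendix B of ref. 2. On $[0,\infty)$, $g$ increases from $0$ to $1$ and $\chi$ decreases from $1/n$ to $0$. Moreover $\chi'<0$ for $x>0$, and $\chi''(0)<0$.

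Hence $\Phi(s)=\ln G(\sqrt s)$ has $\Phi'=\chi/2$ and $\Phi''<0$ on $[0,\infty)$, so that

$$\ln G(y)\le\ln G(x)+\tfrac12\chi(x)(y^2-x^2),\qquad x,y\ge0.\tag{3}$$

For $n=1$ this is the inequality of Kearns and Saul.$^{(15)}$

The gaussian transformation gives

$$Z_P=c_N\int_{\mathbb R^n}dw\,e^{Nf(w)},\qquad f(w)=-\frac{|w-B|^2}{2\beta}+\ln G(|w|),\tag{4}$$

with $c_N=e^{-N\beta/2}(N/2\pi\beta)^{n/2}$. We denote by $\langle\cdot\rangle_0$ the average with weight $e^{Nf}$.

An absolute maximum $w_*$ of $f$ satisfies $(1-\beta\chi(|w_*|))w_*=B$ and $\beta\chi(|w_*|)\le1$. With $s=|w|^2$ and $s_*=|w_*|^2$ it follows that

$$f(w_*)-f(w)=\Phi(s_*)+\Phi'(s_*)(s-s_*)-\Phi(s)+\frac{1-\beta\chi(|w_*|)}{2\beta}|w-w_*|^2 .$$

Fix $\beta$ and $h$, and let $X=\min(1,|s-s_*|)$. Since $\Phi''<0$, the right side is at least $2cX^2$ for some $c>0$. Also $\int e^{Nf}\ge cN^{-n/2}e^{Nf(w_*)}$ and $\int e^f<\infty$. Therefore

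$$\langle e^{cNX^2}\rangle_0\le CN^{n/2}.\tag{5}$$

The constants in (5) depend on $\beta$ and $h$. The critical point $\beta=n$, $h=0$ is included.

## 4. The general mean field case $0\le\alpha<d$

### 4.1 Interaction matrix (spectral properties)

Comparison of sums with integrals gives $\tilde N\asymp N^{1-\alpha/d}$. It also gives (a) for any $q\in(1,3/2]$ with $q\alpha<d$, and

$$\eta\asymp N^{\alpha/d-1},\qquad T=\mathrm{tr}A^2\asymp\begin{cases}1&\alpha<d/2,\\ \ln N&\alpha=d/2,\\ N^{2\alpha/d-1}&\alpha>d/2.\end{cases}\tag{6}$$

Since $r_{ij}\le CL$, we have $A_{ij}\ge c/N$ for $i\ne j$. If $\sum_iu_i=0$, then

$$(u,(1-A)u)=\tfrac12\sum_{i,j}A_{ij}|u_i-u_j|^2\ge c\,(u,u).$$

This proves (b). We do not need the eigenvalues to be positive.

We now record some consequences of (a) alone. The absolute row sums of $Q$ are at most $K$, and $\eta\le CN^{-(1-1/q)}$. Hence $T\le CN\eta=o(N)$. The spectral positive part $Q_+$ of $Q$ obeys

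$$\mathrm{tr}\,Q_+\le(N\,\mathrm{tr}\,Q^2)^{1/2}\le N\sqrt{K\eta}.\tag{7}$$

Given $M>0$, write $Q=Q'+Q''$, where $Q'$ keeps the entries with $|NQ_{ij}|>M$. Then

$$\sum_j|Q'_{ij}|\le K^qM^{1-q},\qquad\sum_j(Q''_{ij})^2\le\frac{KM}{N}.\tag{8}$$

### 4.2 Canonical solution

We apply the gaussian transformation to $P$ only. This gives

$$Z_A=c_N\int dw\,e^{Nf(w)}Y(w),\qquad Y(w)=E_w\,e^{\beta(S,QS)/2},\tag{9}$$

where under $E_w$ the spins are independent, with density proportional to $e^{w\cdot S_i}$. Put $\zeta_i=\sqrt\beta\,(S_i-E_wS_i)$. Since $Q$ annihilates constants, $Y=E_w\,e^{(\zeta,Q\zeta)/2}$. Taking $x=|w|$ and $y=|w+\sqrt\beta u|$ in (3), we get

$$E_w\,e^{u\cdot\zeta_i}\le e^{\beta\chi(|w|)|u|^2/2}.\tag{10}$$

We thus need the exponential moment of a quadratic form in independent subgaussian vectors.

**The graphs.** Let $\zeta_1,\dots,\zeta_N$ be independent centred vectors in $\mathbb R^n$. Let $\kappa_p^i$ be the cumulant tensor of order $p$ of $\zeta_i$, and let $\kappa$ be the block diagonal matrix with blocks $\kappa_2^i$. Define

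$$\Delta=(1-Q\kappa)^{-1}Q,\qquad W_1=-\tfrac12\ln\det(1-Q\kappa).$$

For $k\ge2$, consider the connected graphs $\Gamma$ with all degrees at least $3$ and with $k$ loops, meaning that edges minus vertices equals $k-1$. Multiple edges and self-loops are allowed. There are finitely many such graphs.

To evaluate $\Gamma$, assign a site to each vertex. Put $\kappa_p^i$ on a vertex of degree $p$ at site $i$, and the $n\times n$ block $\Delta_{ij}$ on an edge joining sites $i$ and $j$. Contract all indices and sum over all assignments. Then $W_k$ is the sum of these values, each divided by the number of automorphisms of $\Gamma$ acting on half-edges.

**Proposition.** *Let $Q$ satisfy (a). Suppose that $E\,e^{u\cdot\zeta_i}\le e^{\tau_i|u|^2/2}$ for all $u$, with $0<\tau_i\le K$. Suppose also that the eigenvalues of the matrix $\sqrt{\tau_i}\,Q_{ij}\sqrt{\tau_j}$ are at most $\rho\in(0,1)$. Then for all $k\ge1$ and $\ell\ge0$,*

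$$|W_k|\le CT\eta^{k-1},\qquad\Big|\ln E\,e^{(\zeta,Q\zeta)/2}-\sum_{k=1}^\ell W_k\Big|\le CT\eta^\ell .\tag{11}$$

*The constants and the threshold on $N$ depend only on $n,K,q,\rho$ and $k$ or $\ell$.*

We postpone the proof to subsection 4.3.

For our spins, $\kappa_p(w)=\beta^{p/2}\nabla^p\ln G(|w|)$ for $p\ge2$. The covariance $\kappa_2$ has eigenvalue $a_\parallel=\beta g'(|w|)$ along $w$ and $a_\perp=\beta\chi(|w|)$ in the other directions. On the periodic lattice $\sum_j\Delta_{ij}=0$, so graphs with a bridge vanish. If $\lambda_{\mathbf k}$ is the eigenvalue of $A$ at wave vector $\mathbf k$, the first two terms are

$$W_1=-\frac12\sum_{\mathbf k\ne0}\big[\ln(1-a_\parallel\lambda_{\mathbf k})+(n-1)\ln(1-a_\perp\lambda_{\mathbf k})\big],$$

$$W_2=\frac N8\,\kappa_4[\Delta_{00},\Delta_{00}]+\frac N{12}\sum_j\kappa_3\cdot\Delta_{0j}^{\otimes3}\kappa_3 .$$

Set $\tau=(1+1/\lambda)/2$, so that $\tau>1$ and $\tau\lambda<1$, and let

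$$\mathcal D=\{w:\beta\chi(|w|)\le\tau\}.$$

This set contains every absolute maximum of $f$ in its interior. Our main result is the following.

**Theorem 1.** *Let $Q$ satisfy (a) and (b), as it does for the model (1) with any $n$, $d$ and $0\le\alpha<d$. For every $\ell\ge0$,*

$$Z_A=e^{R_\ell}\,c_N\int_{\mathcal D}dw\,\exp\Big[Nf(w)+\sum_{k=1}^\ell W_k(w)\Big],\qquad|R_\ell|\le CT\eta^\ell .\tag{12}$$

*The constant $C$ and the threshold on $N$ do not depend on $\beta>0$ or $h\in\mathbb R^n$.*

By (6), $T\eta^\ell\le CN^{1-(\ell+1)(1-\alpha/d)}$. So $R_\ell$ is below any given power of $1/N$ once $\ell$ is large enough.

*Proof.* By (10) and (b), the Proposition applies uniformly on $\mathcal D$, with $\tau_i=\tau$ and with $K$ enlarged if necessary. On $\mathcal D$, Jensen's inequality gives $Y\ge\exp(\frac12\,\mathrm{tr}\,Q\,\mathrm{tr}\,\kappa_2)\ge e^{-C}$. Since $T\eta^\ell\ge N^{-\ell}$, it is enough to prove

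$$\int_{\mathbb R^n\setminus\mathcal D}dw\,e^{Nf}Y\le e^{-cN}\int_{\mathcal D}dw\,e^{Nf}.\tag{13}$$

If $\beta\le n\tau$ the left side is zero. Otherwise the complement of $\mathcal D$ is the ball $|w|<r_0$, where $\beta\chi(r_0)=\tau$.

Let $\phi$ be a centred gaussian field with covariance $\beta Q_+$. Then $\sum_i\phi_i=0$. We use $Q\le Q_+$, and then (3) with $x=r_0$:

$$G(|w|)^NY(w)\le E_\phi\prod_iG(|w+\phi_i|)\le G(r_0)^Ne^{N\tau(|w|^2-r_0^2)/2\beta}\det(1-\tau Q_+)^{-n/2}.$$

By (7), the last factor is at most $e^{CN\sqrt\eta}$. Thus $e^{Nf}Y\le e^{N\tilde f+CN\sqrt\eta}$, where

$$\tilde f(w)=\frac{(\tau-1)|w|^2+2w\cdot B}{2\beta}+\text{const}$$

agrees with $f$ on $|w|=r_0$. For a unit vector $e$ with $e\cdot B\ge0$ and for $r<r_0$, we therefore have $\tilde f(\pm re)\le f(r_0e)$.

We compare this with larger radii on the same ray. Put $\tau_1=(1+\tau)/2$ and $\sigma=\tau_1/\tau<1$, and define $r_1$ by $\beta\chi(r_1)=\tau_1$. Monotonicity of $g$ gives $r_0\le\sigma r_1$. From $\chi(r_1)\le\sigma/n$ we get $r_1\ge c$, and then $r_1^2/\beta=r_1g(r_1)/\tau_1\ge c$.

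On $[r_0,r_1]$ we have $\partial_rf(re)\ge(\tau_1-1)r/\beta$. It follows that

$$f(re)\ge f(r_0e)+c\qquad\text{for}\quad\tfrac12(1+\sigma)r_1\le r\le r_1 .$$

The measure of this interval under $r^{n-1}dr$ is at least $c\,r_0^n$. Integrating over the directions $e$ proves (13), with constants independent of $\beta$ and $B$. ∎

### 4.3 Justification of the loop expansion

We now prove the Proposition. Dividing $\zeta_i$ by $\sqrt{\tau_i}$ and rescaling $Q$ accordingly changes neither the quadratic form nor the $W_k$. It preserves (a) with a new $K$, and it increases $\eta$ and $T$ by at most constant factors. We may thus assume $\tau_i=1$. Then $Q\le\rho$, $\;0\le\kappa\le1$, and each cumulant is bounded by a constant depending only on its order and on $n$.

For $0\le t\le1$ put

$$Y_t=E\,e^{t(\zeta,Q\zeta)/2},\qquad\nu[F]=Y_t^{-1}E\big[Fe^{t(\zeta,Q\zeta)/2}\big],\qquad\psi=Q\zeta .$$

All estimates below are uniform in $t$.

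#### 4.3.1 Size of the graphs

The identity

$$(1-tQ\kappa)^{-1}=1+tQ\kappa^{1/2}(1-t\kappa^{1/2}Q\kappa^{1/2})^{-1}\kappa^{1/2}$$

shows that this inverse is bounded in the euclidean norm. If $v=b+tQ\kappa v$, then (8) gives

$$\max_i|v_i|\le\max_i|b_i|+K^qM^{1-q}\max_i|v_i|+C\sqrt M\max_i|b_i| .$$

Taking $M$ to be a large constant, we obtain

$$\|(1-tQ\kappa)^{-1}\|_{\infty\to\infty}\le C.\tag{14}$$

Let $D_{ij}$ be the operator norm of the block $\Delta_{ij}$. The matrix $D$ is symmetric. The two bounds on the inverse, together with $\Delta=Q+Q\kappa\Delta$, give

$$\sum_jD_{ij}\le C,\qquad D_{ij}\le C\eta,\qquad\mathrm{tr}\,D^2\le CT,\qquad\mathrm{tr}\,D\le CT .$$

Consequently $\mathrm{tr}\,D^p\le CT$ for every fixed $p\ge1$.

In a graph with $k\ge2$ loops, choose a connected spanning subgraph with exactly one cycle, of length $p$ say. Bound each of the other $k-1$ edges by $C\eta$. Sum over the vertices outside the cycle, starting from the leaves. The result is at most $C\eta^{k-1}\mathrm{tr}\,D^p\le CT\eta^{k-1}$.

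For $W_1$, use $|\ln(1-x)+x|\le Cx^2$ on $[-K,\rho]$ and $|\mathrm{tr}\,Q\kappa|\le C$. This proves the first part of (11).

#### 4.3.2 Smallness of the local fields

Let $\|F\|_*$ be the infimum of the $s>0$ with $\nu[e^{|F|^2/s^2}]\le2$. This is a norm, and it controls every moment of $F$. Put $\delta=\eta^{(q-1)/4}$, so that $\eta\le\delta^2$ and $\delta\le CN^{-c}$. We claim that

$$\|\zeta_j\|_*\le C,\qquad\|\psi_j\|_*\le C\delta\qquad\text{for all }j.\tag{15}$$

We start with a crude global estimate. For a matrix $0\le U<1$, the gaussian transformation and the subgaussian bound give

$$E\,e^{(\zeta,U\zeta)/2}\le\det(1-U)^{-n/2}.$$

Take $U=tQ_++\frac12(1-\rho)vv^{\mathsf T}$, with $v$ a unit vector in $\mathbb R^N$. Since $Y_t\ge e^{-C}$ by Jensen's inequality, (7) gives

$$\nu\big[e^{c|\sum_jv_j\zeta_j|^2}\big]\le e^{CN\sqrt\eta}.$$

Here $N\sqrt\eta\ge1$, so Jensen's inequality again yields $\|\sum_jv_j\zeta_j\|_*\le CN^{1/2}\eta^{1/4}$. In particular, all the norms in (15) are finite.

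Now split $Q$ as in (8), with $M=\eta^{-1/4}$. Apply the triangle inequality to $Q'\zeta$ and the last estimate to $Q''\zeta$. Since $\eta^{1/8}\le\delta$, we get

$$\max_j\|\psi_j\|_*\le C\delta\,\big(1+\max_j\|\zeta_j\|_*\big).\tag{16}$$

For a bound in the other direction, condition on all the variables except $\zeta_j$. The vector $u=t(\psi_j-Q_{jj}\zeta_j)$ is then fixed. The law of $\zeta_j$ is its original law tilted by $\exp(u\cdot\zeta_j+tQ_{jj}|\zeta_j|^2/2)$, and the normalizing constant is at least $e^{-C}$.

We have $u\cdot\zeta_j\le2|u|^2+|\zeta_j|^2/8$ and $E\,e^{3|\zeta_j|^2/8}\le2^n$. So the conditional expectation of $e^{|\zeta_j|^2/8}$ is at most $Ce^{2|u|^2}$. Raise this bound to the power $c/(1+\|u\|_*^2)$, use Jensen's inequality, and average. This gives

$$\|\zeta_j\|_*\le C(1+\|u\|_*)\le C\big(1+\|\psi_j\|_*+\|\zeta_j\|_*/N\big).$$

Combined with (16), this proves (15) for large $N$.

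#### 4.3.3 The hierarchy of equations

Let $\partial_j$ be the gradient with respect to $\zeta_j$, and put $\nabla_j=\partial_j+t\psi_j$. Then

$$\partial_j\big(Fe^{t(\zeta,Q\zeta)/2}\big)=(\nabla_jF)\,e^{t(\zeta,Q\zeta)/2}.$$

By a *monomial of degree $k$* we mean a product of $k$ components of $\psi$, at arbitrary sites.

If $F$ is a monomial of degree $k$, each component of $\nabla_j^pF$ is a sum of boundedly many terms. A term with $r$ differentiations is a monomial of degree $k+p-2r$ times a coefficient $O(\eta^r)=O(\delta^{2r})$. We refer to this as the *counting rule*.

Fix $m\ge0$. We apply the cumulant identity of Appendix A, in the variable $\zeta_j$, to $Fe^{t(\zeta,Q\zeta)/2}$. Averaging over the other variables gives

$$\nu[\zeta_jF]=\sum_{p=1}^{m+1}\frac1{p!}\,\nu\big[\kappa^j_{p+1}\nabla_j^pF\big]+O(\delta^{k+m+2}).\tag{17}$$

Here $p$ indices of $\kappa^j_{p+1}$ are contracted with those of $\nabla_j^p$.

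To check the remainder, note that it involves $\nabla_j^{m+2}F$ with $\zeta_j$ replaced by $s\zeta_j$, $0\le s\le1$. This replacement changes each $\psi_i$ by at most $\eta|\zeta_j|$. It changes the exponent $t(\zeta,Q\zeta)/2$ by at most

$$|\psi_j||\zeta_j|+\eta|\zeta_j|^2\le\delta^{-1}|\psi_j|^2+2\delta|\zeta_j|^2 .$$

By (15), the exponential of the right side is bounded in $L^2(\nu)$ for large $N$. The counting rule, (15) and Hölder's inequality then give the stated order.

The series of graphs satisfies the same equations. Let $\gamma$ be the centred gaussian measure with covariance $\kappa$. With a formal parameter $\varepsilon$, define

$$\mathcal K=\sum_j\sum_{p\ge3}\frac{\varepsilon^{p-2}}{p!}\kappa_p^j\partial_j^p,\qquad\mathcal L[F]=\gamma\Big[e^{\mathcal K}\big(Fe^{t(\zeta,Q\zeta)/2}\big)\Big],\qquad\omega[F]=\frac{\mathcal L[F]}{\mathcal L[1]}.$$

For polynomial $F$, each coefficient of $\mathcal L[F]$ is a convergent gaussian integral, because $\rho<1$.

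At $t=0$ we have $\mathcal L[1]=1$. At $t=1$, the identity $\gamma[e^{(\zeta+v,Q(\zeta+v))/2}]=e^{W_1+(v,\Delta v)/2}$ and Wick's theorem give

$$\ln\mathcal L[1]=W_1+\ln\Big(e^{\mathcal K}e^{(v,\Delta v)/2}\Big|_{v=0}\Big)=\sum_{k\ge1}\varepsilon^{2k-2}W_k .\tag{18}$$

Let $\omega_m[F]$ be the sum of the coefficients of $\varepsilon^0,\dots,\varepsilon^m$ in $\omega[F]$, and set $\omega_{-1}=0$. Commute $e^{\mathcal K}$ past $\zeta_j$ and integrate by parts under $\gamma$. This gives $\omega[\zeta_jF]=\sum_{p\ge1}\varepsilon^{p-1}\omega[\kappa^j_{p+1}\nabla_j^pF]/p!$, and hence the exact relation

$$\omega_m[\zeta_jF]=\sum_{p=1}^{m+1}\frac1{p!}\,\omega_{m+1-p}\big[\kappa^j_{p+1}\nabla_j^pF\big].\tag{19}$$

#### 4.3.4 The free energy

Put $\mathcal E_m=\nu-\omega_m$. We show that, uniformly over monomials $F$ of degree $k$,

$$\mathcal E_m[F]=O(\delta^{k+m+1}).\tag{20}$$

For $m=-1$ this follows from (15). For $m\ge0$ and $k=0$ the left side vanishes.

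Let $m\ge0$. Assume (20) for all smaller values of $m$ in all degrees, and for this $m$ in degrees at most $k$. Take $F$ of degree $k$ and subtract (19) from (17).

By the counting rule, each term with $p\ge2$ is of order

$$\delta^{2r}\,\delta^{(k+p-2r)+(m+1-p)+1}=\delta^{k+m+2}.$$

The term $\kappa_2^j\,\mathcal E_m[\partial_jF]$ has the same order, by the assumption in degree $k-1$. What remains is

$$\mathcal E_m[\zeta_jF]=t\kappa_2^j\,\mathcal E_m[\psi_jF]+O(\delta^{k+m+2}).\tag{21}$$

Multiply by $Q_{ij}$ and sum over $j$. The vector $v_i=\mathcal E_m[\psi_iF]$ then satisfies $v=tQ\kappa v+O(\delta^{k+m+2})$ in the maximum norm. By (14), $v=O(\delta^{k+m+2})$. This is (20) in degree $k+1$, and the induction is complete.

Taking for $F$ a component of $\psi_j$ in (21), we obtain $\mathcal E_m[\zeta_j\cdot\psi_j]=O(\delta^{m+3})$. On the other hand,

$$\frac d{dt}\ln Y_t=\frac12\sum_j\nu[\zeta_j\cdot\psi_j],\qquad\frac d{dt}\ln\mathcal L[1]=\frac12\sum_j\omega[\zeta_j\cdot\psi_j].$$

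Integrating over $t$ and using (18) gives

$$\ln Y_1=\sum_{1\le k\le1+m/2}W_k+O(N\delta^{m+3}).$$

Choose $m\ge2\ell$ so large that $N\delta^{m+3}\le CN^{-\ell}\le CT\eta^\ell$. The finitely many terms with $k>\ell$ are $O(T\eta^\ell)$ by 4.3.1. This proves the Proposition. ∎

### 4.4 Dependence on $\alpha$

We return to the model (1). Theorem 1 with $\ell=0$, together with (13) for $Q=0$, gives

$$|\ln Z_A-\ln Z_P|\le CT\qquad\text{for all }\beta,\ h.\tag{22}$$

This already contains the equality of free energies found in ref. 2, with a rate that is uniform in the phase diagram.

In the next two statements $\beta$ and $h$ are arbitrary but fixed. The quantities $a_\parallel$, $a_\perp$ and $\kappa_p$ are evaluated at $w_*$, and $|\kappa_p|^2$ is the sum of the squared components of $\kappa_p$.

**Corollary 1.** *(i) If $\alpha<2d/3$, then*

$$\frac{Z_A}{Z_P}=(1+o(1))\prod_{\mathbf k\ne0}(1-a_\parallel\lambda_{\mathbf k})^{-1/2}(1-a_\perp\lambda_{\mathbf k})^{-(n-1)/2}.$$

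*(ii) If $\alpha\ge d/2$, then for every $\ell\ge0$*

$$R_\ell=\frac{|\kappa_{\ell+2}|^2}{2(\ell+2)!}\sum_{i,j}A_{ij}^{\ell+2}+o(T\eta^\ell).\tag{23}$$

*Proof.* (i) Here $T\eta\to0$, so one loop suffices in (12). The functions $a_\parallel$ and $a_\perp$ are smooth in $|w|^2$, and the derivatives of $W_1$ with respect to them are $O(T)$. Hence $|W_1(w)-W_1(w_*)|\le CTX$ on $\mathcal D$, with $T\le CN^{1/3}$.

This difference tends to zero on the set $X\le N^{-2/5}$. On the complement, $CTX\le cNX^2-cN^{1/5}/2$ for large $N$, so (5) shows that its contribution to $\langle e^{CTX}\rangle_0$ tends to zero.

(ii) The difference $R_\ell-R_{\ell+1}$ is the logarithm of the average of $e^{W_{\ell+1}}$ under the weight in (12). All the $W_k$ are $o(N)$. So by (5), for each fixed $x>0$, the region $X>x$ contributes an exponentially small amount.

Appendix B shows that, uniformly on $\mathcal D$, $W_{\ell+1}(w)$ equals the right side of (23) with $\kappa_{\ell+2}$ evaluated at $w$. Now $|\kappa_{\ell+2}|^2$ is a continuous function of $|w|$, the sum in (23) is $O(T\eta^\ell)$, and $R_{\ell+1}=O(T\eta^{\ell+1})$. Letting $x\to0$ proves the claim. ∎

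For $\alpha>d/2$ the sum in (23) is of exact order $T\eta^\ell\asymp N^{1-(\ell+2)(1-\alpha/d)}$. The coefficient $|\kappa_{\ell+2}|^2$ is analytic in $|w_*|$, and it is not identically zero because $\ln G$ is not a polynomial. So, outside a discrete set of values of $|w_*|$, the bound in Theorem 1 is attained. For $\ell\ge1$ we then have

$$R_\ell\to0\quad\text{if and only if}\quad\alpha<\frac{\ell+1}{\ell+2}\,d .$$

We can also decide when the equivalence with $\alpha=0$ extends to the Gibbs measures $\mu_A$ and $\mu_P$. Two sequences of measures are *mutually contiguous* if the same sequences of events have vanishing probability under both.

**Corollary 2.** *If $\alpha<d/2$, then $\mu_A$ and $\mu_P$ are mutually contiguous. If $d/2\le\alpha<d$, their total variation distance tends to $1$.*

*Proof.* Let $\Psi(t)=\ln(Z_{P+tQ}/Z_P)$ and $\Lambda=d\mu_A/d\mu_P$. Then $\mu_P[\Lambda^t]=e^{\Psi(t)-t\Psi(1)}$.

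For small $\epsilon>0$ and $-\epsilon\le t\le1+\epsilon$, the matrix $tQ$ satisfies (a) and (b) with slightly different constants. If $\alpha<d/2$, then (22) bounds $\mu_P[\Lambda^{1+\epsilon}]$ and $\mu_P[\Lambda^{-\epsilon}]$. Contiguity follows from Hölder's inequality.

If $\alpha\ge d/2$, the proof of (23) for $\ell=0$ applies to $tQ$. It gives $\Psi(t)=t^2|\kappa_2|^2T/4+o(T)$ for $t=1/2$ and $t=1$. Since $\kappa_2\ne0$,

$$\mu_P[\Lambda^{1/2}]=e^{-|\kappa_2|^2T/16+o(T)}\to0 .$$

The Hellinger affinity thus tends to zero, so the total variation distance tends to $1$. ∎

### 4.5 Other boundary conditions

The Proposition does not use translation invariance, and this lets us drop periodicity. Take any $N$ points in a ball of radius $O(N^{1/d})$, with mutual distances at least $1$. Let $A_{ij}=N^{\alpha/d-1}r_{ij}^{-\alpha}$ for $i\ne j$, with euclidean distances, and $A_{ii}=0$. Then $A$ satisfies (a), and $A_{ij}\ge2\theta/N$ for $i\ne j$ and some fixed $\theta>0$.

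In this subsection we put $Q_{ij}=A_{ij}-\theta/N$ for $i\ne j$ and $Q_{ii}=0$, and define $\eta$ and $T$ by (2). For any coupling matrix $U$, write

$$\mathcal Z_U(w)=\int d\Theta\,e^{\beta(S,US)/2+w\cdot\sum_iS_i}.$$

Then $Z_A=e^{-\beta\sum_{ij}A_{ij}/2}\mathcal Z_A(B)$, and

$$\mathcal Z_A(B)=e^{-\beta\theta/2}\Big(\frac N{2\pi\beta\theta}\Big)^{n/2}\int dw\,e^{-N|w-B|^2/2\beta\theta}\,\mathcal Z_Q(w).\tag{24}$$

Let $w=be$, with $b>0$ and $|e|=1$. Monotone iteration from $x_i=b$ gives a solution of

$$x_i=b+\beta\sum_jQ_{ij}\,g(x_j),\qquad b\le x_i\le b+\beta K .$$

Put $m_i=g(x_i)$ and $Np(b)=\sum_i\ln G(x_i)-\beta(m,Qm)/2$. Take independent spins with densities proportional to $e^{x_ie\cdot S_i}$, and let $\zeta_i=\sqrt\beta\,(S_i-m_ie)$. Completing the square gives

$$\mathcal Z_Q(w)=e^{Np(b)}\,E\,e^{(\zeta,Q\zeta)/2}.$$

Let $W_k(w)$ be the graphs built from these variables.

**Theorem 2.** *Fix $\beta_{\max}$. There is an $\epsilon>0$ with the following property. Let $\mathcal D=\mathbb R^n\setminus\{0\}$ if $\beta\|Q\|\le n(1-\epsilon)$, and $\mathcal D=\{|w|\ge\epsilon\}$ otherwise. Restrict the integral in (24) to $\mathcal D$, and replace $\mathcal Z_Q(w)$ by $\exp[Np(|w|)+\sum_{k\le\ell}W_k(w)]$. This changes the logarithm of (24) by $O(T\eta^\ell)$, uniformly in $\beta\le\beta_{\max}$ and in $h$.*

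*Proof.* Constants may now depend on $\theta$ and $\beta_{\max}$. By (10) we can take $\tau_i=\beta\chi(x_i)\le\beta/n$. The matrix $\tilde Q_{ij}=\sqrt{\tau_i}\,Q_{ij}\sqrt{\tau_j}$ has nonnegative entries, and its norm is at most $\beta\|Q\|/n$. On the positive vector $y_i=\sqrt{\tau_i}\,x_i$ it acts as

$$(\tilde Qy)_i=\sqrt{\tau_i}\,(x_i-b)\le\frac{\beta K}{b+\beta K}\,y_i .$$

So its norm is also at most $\beta K/(b+\beta K)$. In both cases the Proposition applies uniformly on $\mathcal D$.

It remains to discard the region $|w|<\epsilon$ when $\beta\|Q\|>n(1-\epsilon)$. In that case $\beta\ge c$. The function $\mathcal Z_Q$ is radial and convex, so this region contributes at most $\mathcal Z_Q(\epsilon e)=e^{Np(\epsilon)+o(N)}$. Also $\mathcal Z_A(B)\ge\mathcal Z_A(0)$. It therefore suffices to show that $F=N^{-1}\ln\mathcal Z_A(0)$ exceeds $p(\epsilon)$ by a positive constant.

Define $I(g(x))=xg(x)-\ln G(x)\ge0$. The variational inequality for product measures reads

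$$NF\ge\frac\beta2(u,Au)-\sum_iI(u_i),\qquad u\in[0,1)^N .$$

First take $u=m$, the profile at $b=\epsilon$, and call its mean $\bar m$. Since $Np(b)=\beta(m,Qm)/2+b\sum_im_i-\sum_iI(m_i)$, we get

$$F-p(\epsilon)\ge\tfrac12\beta\theta\bar m^2-\epsilon-o(1),\qquad p(\epsilon)\le\epsilon+\tfrac12\beta K\bar m .$$

Next let $v\ge0$ be the Perron vector of $Q$, normalized by $\sum_iv_i^2=N$. Since $\|Q\|\ge\theta/2$, (8) gives $\max_iv_i\le C$, and therefore $\sum_iv_i\ge N/C$. For small $\epsilon$ this implies $\beta(v,Av)\ge(n+c)N$.

Now $I(x)=nx^2/2+O(x^4)$. Taking for $u$ a small multiple of $v$ gives $F\ge c_1>0$, with $c_1$ independent of $\epsilon$. Altogether,

$$F-p(\epsilon)\ge\max\big(\tfrac12\beta\theta\bar m^2,\;c_1-\tfrac12\beta K\bar m\big)-\epsilon-o(1).$$

The maximum is bounded below by a positive constant whatever the value of $\bar m$. Choosing $\epsilon$ small completes the proof. ∎

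## 5. Discussion and conclusions

For every $\alpha<d$, the partition function of the long-range $n$-vector model reduces, to any power of $1/N$, to a single $n$-dimensional integral. The uniform mode is integrated exactly, so neither the critical point nor the degeneracy of the ordered phase needs separate treatment. All other modes are described by finitely many graphs.

The solution also locates the limits of the equivalence with $\alpha=0$. It holds for the free energy per spin whenever $\alpha<d$, but for the Gibbs measure only when $\alpha<d/2$. The gaussian determinant gives the ratio of partition functions for $\alpha<2d/3$. One further loop is generically needed at each of the values $2d/3,\ 3d/4,\ 4d/5,\dots$

Theorem 1 applies to any couplings satisfying (a) and (b), including couplings of both signs. Since it is uniform in $\beta$, it also applies to the hamiltonian without rescaling, which corresponds to an inverse temperature $\beta\tilde N$.

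Some questions remain outside our results. We do not claim that the series of graphs converges, and we have not treated the microcanonical ensemble. The marginal case $\alpha=d$ is not covered, because both (a) and (b) fail there.

## Appendix A: The cumulant identity

Let $\zeta$ be a centred subgaussian vector with cumulants $\kappa_p$, let $\varphi$ be a smooth function, and let $r\ge1$. Whenever the expectations are finite,

$$\Big|E[\zeta\varphi(\zeta)]-\sum_{p=1}^r\frac1{p!}E[\kappa_{p+1}\partial^p\varphi(\zeta)]\Big|\le C\,E\Big[(1+|\zeta|)^{r+2}\sup_{0\le s\le1}|(\partial^{r+1}\varphi)(s\zeta)|\Big].$$

Here $C$ depends only on $n$, $r$ and bounds on the cumulants. The identity is standard,$^{(14)}$ and we include its proof.

Let $\mathcal M(u)=E\,e^{u\cdot\zeta}$. Comparing Taylor coefficients in $\partial\mathcal M=\mathcal M\,\partial\ln\mathcal M$ shows that the left side vanishes when $\varphi$ is a polynomial of degree at most $r$. We may therefore subtract from $\varphi$ its Taylor polynomial of degree $r$ at the origin. For $0\le p\le r$, the $p$-th derivative of the difference is bounded by $C|\zeta|^{r+1-p}$ times the supremum above. This gives the claim.

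## Appendix B: The leading graph

We consider the model (1) with $\alpha\ge d/2$, so that $T\to\infty$ and $T/(N\eta)\to0$. We show that, uniformly for $w\in\mathcal D$,

$$W_{\ell+1}=\frac{|\kappa_{\ell+2}|^2}{2(\ell+2)!}\sum_{i,j}A_{ij}^{\ell+2}+o(T\eta^\ell).$$

Let $\bar Q$ be the matrix with entries $|Q_{ij}|$. Let $U$ be any symmetric matrix with nonnegative entries, bounded row sums and $\mathrm{tr}\,U^2\le CT$. Split $\bar Q$ as in (8). The first part has operator norm at most $K^qM^{1-q}$, and the second has entries at most $M/N$. For fixed $p\ge3$, the choice $M=\sqrt T$ gives

$$\mathrm{tr}(\bar Q\,U^{p-1})\le C(M^{1-q}T+M)=o(T).\tag{25}$$

In particular $\mathrm{tr}\,Q^4=o(T)$. By the Cauchy–Schwarz inequality, $\sum_{\mathbf k\ne0}|\lambda_{\mathbf k}|^3=o(T)$ as well. Expanding the logarithms in $W_1$ then proves the claim for $\ell=0$.

Now let $\ell\ge1$. Since $\kappa$ commutes with $Q$, we have $\Delta-Q=(1-Q\kappa)^{-1}\kappa Q^2$. So $\Delta-Q$, and hence $\Delta-A$, has Frobenius norm $o(\sqrt T)$. By (25), the matrix $D$ of 4.3.1 then satisfies $\mathrm{tr}\,D^p=o(T)$ for $p\ge3$. We divide the graphs with $\ell+1$ loops into three classes.

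*Graphs containing a cycle through $p\ge3$ distinct vertices.* Using this cycle in the argument of 4.3.1 bounds the graph by $C\eta^\ell\,\mathrm{tr}\,D^p=o(T\eta^\ell)$.

*The graph with two vertices joined by $\ell+2$ edges.* It has $2(\ell+2)!$ automorphisms. Replacing each $\Delta_{ij}$ by $A_{ij}$ gives the stated leading term. By the Cauchy–Schwarz inequality, the error is at most $C\eta^\ell\sqrt T$ times the Frobenius norm of $\Delta-A$, which is $o(T\eta^\ell)$.

*All other graphs.* Each becomes a tree when its self-loops are removed and its parallel edges are merged. Let $b$ be the number of self-loops plus the number of bundles of two or more parallel edges. Since all degrees are at least $3$ and the previous graph is excluded, $b\ge2$.

By translation invariance, the sum over sites factorizes along the tree, with an overall factor $N$. A single edge contributes at most $C$, a self-loop at most $CT/N$, and a bundle of $p\ge2$ edges at most $C\eta^{p-2}T/N$. The graph is therefore bounded by

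$$CN(T/N)^b\,\eta^{\ell+1-b}=CT\eta^\ell\Big(\frac T{N\eta}\Big)^{b-1}=o(T\eta^\ell).$$
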